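# Classical Stability of Global Strings in High Density QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the baryonic $U(1)_B$ and axial $U(1)_A$ global strings of colour-flavour locked quark matter are classically stable. In the Ginzburg–Landau theory we derive a necessary and sufficient condition that holds for all couplings and all perturbations. Its main ingredient is a critical mass $m_*$ for the octet amplitude modes, which depends only on the singlet mass $m_1$ and the gluon mass $m_g$. We prove that $m_*$ is finite and that $m_*^2>m_1^2+m_g^2$. For heavy gluons $m_*=m_g+m_0+O(m_1^2/m_g)$ with $m_0\simeq1.21\,m_1$, and we bound the error explicitly. For light gluons $m_*^2-m_1^2$ behaves as $m_g^2\ln(m_1/m_g)$. We also show how electromagnetism selects the first decay channel.

## 1. Introduction

A non-trivial fundamental group of the vacuum manifold prevents a string from unwinding. It does not prevent the string from breaking into pieces of smaller winding. Whether this happens spontaneously is a dynamical question, and it is decided in the core.

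Forbes and Zhitnitsky [1] showed that colour superconducting quark matter supports global strings, and argued that the axial ones are superconducting. Baryonic strings were also studied by Iida and Baym [2]. The strings of [1] were presented as classically stable, but each was described by a single complex field. In the colour-flavour locked (CFL) phase the condensates are matrices coupled to gluons, so many more deformations are available.

It was later found that the $U(1)_B$ string has the winding of three elementary strings carrying colour flux [3], and that these repel at large distances [4]. The global string is therefore at best metastable. Eto and Nitta [5] pointed out that the short range force should depend on the ratios of the gluon and scalar masses, and left its determination open.

The closest work to ours is that of Alford, Mallavarapu, Vachaspati and Windisch [6]. By translating the colour components relative to each other, they showed that the $U(1)_B$ string is unstable when the octet amplitude mode is lighter than the singlet. They located a region of metastability by numerical evolution and gave an empirical fit to its boundary [7], but found no ordering of the masses that reproduced it. Without a gauge field, the analogous two-component problem is treated rigorously in [8]. The decay of axial strings pulled by domain walls is discussed in [9]. We know of no proof of stability for either string at non-zero gauge coupling.

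In this paper we obtain the complete stability criterion for both strings. We use the background gauge and the positivity argument that Gustafson and Sigal applied to magnetic vortices [10]. The new element is a family of deformations that extends the relative translation of [6] and solves all but one of the linearized equations exactly.

The paper is organized as follows. Section 2 describes the strings and states the result. Section 3 reduces the fluctuations to one radial problem, and Section 4 bounds its threshold. Section 5 includes the photon. In the Conclusion we compare with the numerical work and estimate the decay rate.

## 2. Strings in High Density QCD

### 2.1 CFL Phase

Let $X$ and $Y$ be the left- and right-handed diquark condensates. They are $3\times3$ matrices with the colour index on the left, normalized so that $X=Y=1$ in the ground state. We neglect quark masses and instantons. Let $\Pi_{1\pm}$ and $\Pi_{8\pm}$ be the trace part and the traceless part of $(XX^\dagger-1)\pm(YY^\dagger-1)$. Up to an overall factor, the Ginzburg–Landau energy density with the most general symmetric quartic potential is [2, 9]

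$$
\mathcal H=\mathrm{Tr}\Big(|D_iX|^2+|D_iY|^2+\frac{\mathcal F_{ij}\mathcal F_{ij}}{M^2}\Big)+\frac18\sum_{j=1\pm,\,8\pm}K_j\,\mathrm{Tr}\,\Pi_j^2 ,\tag{1}
$$

where $D_i=\partial_i-i\mathcal A_i$. The singlet and octet amplitude modes of either parity have masses $m_j>0$, and the gluons have mass $m_g>0$. We write $m_1\equiv m_{1+}$ and measure lengths in units of $\sqrt2/m_1$. Then

$$
K_j=2m_j^2/m_1^2,\qquad M^2=2m_g^2/m_1^2 .
$$

The model of [5, 6] is the restriction $X=Y$.

### 2.2 Global Strings

In cylindrical coordinates let $u=\beta(r)e^{i\phi}$ be the unit vortex:

$$
\beta''+\frac{\beta'}r-\frac{\beta}{r^2}+w\beta=0,\qquad w=1-\beta^2,\qquad\beta(0)=0,\quad\beta(\infty)=1 .\tag{2}
$$

The CFL strings of [1] have $\mathcal A_i=0$. The $U(1)_B$ string is $X=Y=u\,1$, and the $U(1)_A$ string is $X=u\,1$, $Y=\bar u\,1$. We call a string *stable* if the second variation of the energy is non-negative for every smooth, compactly supported perturbation of $X$, $Y$ and $\mathcal A_i$. The perturbation may depend on $z$.

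Put

$$
c=\beta'(0),\qquad m_0=\frac{m_1}{\sqrt2\,c},\qquad I=\int_0^\infty\beta^2\beta'^2\,r\,dr .
$$

The known value $c\simeq0.583$ [11] gives $m_0\simeq1.21\,m_1$. The proofs do not use this number.

**Result.** *At fixed $m_1$ there is a continuous, strictly increasing function $m_*(m_g)$ such that*

$$
\begin{aligned}
\text{the }U(1)_B\text{ string is stable}&\iff m_{1-}\ge m_1,\quad m_{8-}\ge m_1,\quad m_{8+}\ge m_*,\\
\text{the }U(1)_A\text{ string is stable}&\iff m_{1-}\ge m_1,\quad m_{8+}\ge m_1,\quad m_{8-}\ge m_* .
\end{aligned}\tag{3}
$$

*For every $m_g>0$,*

$$
m_*^2>m_1^2+m_g^2+2m_0\Big(\sqrt{m_g^2+m_0^2/64}-m_0/8\Big),\tag{4}
$$

$$
m_*<\max\big(m_g,\tfrac23m_0\big)+m_0 .\tag{5}
$$

*As $m_g/m_1\to0$,*

$$
m_*^2=m_1^2+\big(1+o(1)\big)\frac{m_g^2}{I}\ln\frac{m_1}{m_g}.\tag{6}
$$

For $m_g\ge\frac23m_0$ the two bounds combine to give

$$
0<(m_g+m_0)^2-m_*^2<\tfrac54m_0^2-m_1^2\simeq0.84\,m_1^2 .\tag{7}
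$$

In particular, the constant $m_0$ in (5) cannot be lowered.

### 2.3 Radial Profile

We take the following facts from [12]. The profile $\beta$ is analytic and odd, and $0<\beta<1$ and $\beta'>0$ for $r>0$. At infinity $w\sim r^{-2}$ and $\beta'\sim r^{-3}$. Define

$$
q=\frac{\beta'}\beta,\qquad P=\frac1r-q,\qquad\zeta=rP,\qquad\sigma=\beta'+\frac\beta r,\qquad\delta=w-\frac{\beta'}c .
$$

We shall need the estimates

$$
0<\delta<\frac{\beta P}{3c},\qquad0<P<\frac{\beta}{4c},\qquad\zeta'>0,\qquad\sigma>2cw>w .\tag{8}
$$

The rest of this subsection proves them.

Equation (2) reads $(r^2\beta P)'=r^2w\beta$. Hence $P>0$ and $\beta/r$ decreases. So does $w\beta/r$, and integration gives $y\equiv P/(rw)\ge\frac14$.

*Step 1.* Put $n=\beta'/w$, $N=n'/\beta$ and $\Lambda=ry'$. From (2),

$$
N=y-1+2n^2,\qquad\Lambda=1-4y+\zeta y+2r\beta ny .
$$

Differentiating again,

$$
N'=\frac\Lambda r+4n\beta N,\qquad
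\Lambda'=(2\zeta+2r\beta n-4)\frac\Lambda r+y\,(2P+4rn\beta'+2r\beta^2N).
$$

If $N$ and $\Lambda$ are both non-negative at some $r>0$, they remain so at larger $r$. This is impossible, because $n$ is positive and tends to zero.

Near the origin $y=\frac14+\frac{1+8c^2}{96}r^2+\dots$, so $\Lambda>0$ and therefore $N<0$ there. At a first zero of $N$ we would have $N'\ge0$ and hence $\Lambda\ge0$. Thus $N<0$ for all $r>0$. It follows that $n<c$, which is $\delta>0$. Also $N(0)\le0$ gives $c^2\le\frac38$.

*Step 2.* Put $\xi=rq=1-\zeta$ and

$$
Z=r^2w-(1-\xi)(1+3\xi),\qquad\Psi=\frac{r^2\beta^2\xi}{(1-\xi)^2(1+6\xi)} .
$$

With a dot for $r\,d/dr$, equation (2) gives

$$
\dot\xi=-2\xi(1-\xi)-Z,\qquad\dot Z=(4-6\xi)Z+2(1-\xi)^2(1+6\xi)(1-\Psi),
$$

$$
\frac{\dot\Psi}{\Psi}=\frac{12\xi(1-\xi)}{1+6\xi}-Z\Big(\frac1\xi+\frac2{1-\xi}-\frac6{1+6\xi}\Big).
$$

The last bracket is positive. Near the origin $Z\simeq\frac{7-16c^2}{48}r^4>0$. At a first zero of $Z$ we would have $\Psi\ge1$, and beyond it $Z<0$ and $\Psi>1$. Since $\xi\to0$, the inequality $\dot Z\le(4-6\xi)Z$ would then drive $Z$ to $-\infty$, although $Z$ is bounded below. Thus $Z>0$. This gives $\zeta'>0$ and $y<1/(1+3\xi)$.

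*Step 3.* Put $\tau=2\beta'+\beta/r$ and $\Theta=2\beta'\tau-\frac74w^2$. By Step 2,

$$
\Theta'=\frac{\beta^2w}{r}\big[(2+6\xi)y-2-\xi\big]<0 .
$$

Since $\Theta(\infty)=0$, we have $\Theta>0$. At the origin this says $c^2>\frac7{24}>\frac14$. Using $y\ge\frac14$,

$$
\Big(\frac\tau w\Big)'=\frac{\beta}{w^2}\big[(y-2)w^2+2\beta'\tau\big]\ge\frac{\beta\Theta}{w^2}>0 .
$$

Hence $3cw<\tau=3\beta'+\beta P$, which is the upper bound on $\delta$. It implies $2cw<2\beta'+\beta P=\sigma$. Finally,

$$
(r^2\beta P)'=r^2w\beta<\frac{r^2\sigma\beta}{2c}=\frac{(r^2\beta^2)'}{4c},
$$

which gives $P<\beta/4c$.

## 3. Small Fluctuations

### 3.1 Colour and Parity Channels

Expand the perturbations in Hermitian matrices $T^a$ with $\mathrm{Tr}\,T^aT^b=\delta^{ab}$, including $T^0=1/\sqrt3$. Write $\delta X=\psi_L^aT^a$ and $\mathcal A_i=a_i^aT^a/\sqrt2$, with $a_i^0=0$. For the baryonic string write $\delta Y=\psi_R^aT^a$, and for the axial string write $\delta Y=\bar\psi_R^aT^a$. Put $\psi_\pm=(\psi_L\pm\psi_R)/\sqrt2$.

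The background is proportional to the unit matrix, so different $T^a$ do not mix at second order. The second order energy is a sum of copies of

$$
Q[\psi,a]=\int\Big\{|\nabla\psi|^2-w|\psi|^2+K(\mathrm{Re}\,\bar u\psi)^2-2a\cdot\mathrm{Im}(\bar u\nabla\psi+\bar\psi\nabla u)+\beta^2|a|^2+\frac{|\nabla\times a|^2}{M^2}\Big\},\tag{9}
$$

each with the $K_j$ of its channel. The gluons couple to the octet $\psi_+$ for the baryonic string. For the axial string the current of $Y$ is reversed, and they couple to the octet $\psi_-$. In all other channels $a=0$.

For $a=0$ and $K=2$, the form (9) is the second variation about the ordinary unit vortex, which is non-negative [13]. It is then non-negative for all $K\ge2$. For $K<2$ it is negative on the translation mode $\partial_1u$, cut off at a large radius and slowly in $z$ [6]. This proves the conditions in (3) that do not involve $m_*$.

It remains to show that the gauged form (9) is non-negative exactly when $K\ge K_*(M)$, and to bound $K_*=2m_*^2/m_1^2$.

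### 3.2 Partial Waves

The form $Q$ is invariant under $(\psi,a)\to(\psi+iu\chi,\,a+\nabla\chi)$. In particular,

$$
Q[iu\chi,a]=\int\Big\{\beta^2|a-\nabla\chi|^2+\frac{|\nabla\times a|^2}{M^2}\Big\}\ge0 .\tag{10}
$$

By density, (10) holds for every $\psi\in H^1$ with $\mathrm{Re}\,\bar u\psi=0$ and $\psi/r\in L^2$.

Let $\mathcal G=\nabla\cdot a-M^2\,\mathrm{Im}\,\bar u\psi$ and $\tilde Q=Q+\int\mathcal G^2/M^2$. A gauge transformation shifts $\mathcal G$ by $(\nabla^2-M^2\beta^2)\chi$. This operator is invertible, so we can always arrange $\mathcal G=0$. Therefore $Q\ge0$ if and only if $\tilde Q\ge0$. Integrating by parts,

$$
\tilde Q=\int\Big\{|\nabla\psi|^2+\frac{|\nabla a|^2}{M^2}-w|\psi|^2+K(\mathrm{Re}\,\bar u\psi)^2+M^2(\mathrm{Im}\,\bar u\psi)^2+\beta^2|a|^2-4a\cdot\mathrm{Im}\,\bar\psi\nabla u\Big\}.
$$

The component $a_z$ and all $z$ derivatives enter through non-negative terms. Conversely, a negative mode in the plane stays negative when multiplied by a slowly varying function of $z$. The problem is thus two-dimensional.

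It separates into the waves

$$
\psi=e^{i\phi}(f\cos\ell\phi-ih\sin\ell\phi),\qquad a=M(A\cos\ell\phi\;\hat\phi+B\sin\ell\phi\;\hat r),
$$

and their rotations by $\pi/2\ell$. For $\ell=0$ both trigonometric factors are replaced by 1. Up to a positive factor, each wave contributes

$$
\begin{aligned}
\tilde Q_\ell=\int_0^\infty\Big\{&f'^2+h'^2+A'^2+B'^2+\frac{C_\ell(f,h)+C_\ell(A,B)}{r^2}-w(f^2+h^2)\\
&+\beta^2\big[Kf^2+M^2(h^2+A^2+B^2)\big]-4M\Big(\frac\beta rfA+\beta'hB\Big)\Big\}\,r\,dr ,
\end{aligned}\tag{11}
$$

where

$$
C_\ell(f,h)=\tfrac12(\ell-1)^2(f+h)^2+\tfrac12(\ell+1)^2(f-h)^2 .
$$

It follows at once that $\tilde Q_\ell\ge\tilde Q_1$ for $\ell\ge1$.

For $\ell=0$ the pair $(h,B)$ decouples, and its contribution is non-negative by (10). For the pair $(f,A)$ we use $2fA\le f^2+A^2$. With $V=Mβ-1/r$, its contribution is at least

$$
\langle A,(-\nabla^2+V^2)A\rangle+\langle f,L_Mf\rangle+(K-M^2)\int\beta^2f^2\,r\,dr,\qquad L_M=-\nabla^2+V^2-w .
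$$

Expanding $\int(f'+Vf)^2r\,dr\ge0$ gives $L_M\ge M\sigma-w$. By (8) this is non-negative for $M\ge1$. Also $L_0\ge0$, because $L_0\beta=0$ and $\beta>0$. For $0<M<1$,

$$
L_M=(1-M)L_0+ML_1-M(1-M)\beta^2\ge-\beta^2/4 .
$$

Thus $\tilde Q_0\ge0$ whenever $K\ge M^2+\frac14$. The threshold of $\tilde Q_1$ will turn out to exceed $M^2+2$, so the dipole wave $\ell=1$ alone decides stability.

### 3.3 Threshold Mode

Let $\varepsilon(K)$ be the bottom of the spectrum of $\tilde Q_1$ in $L^2(r\,dr)^4$. For $K\ge M^2$ the essential spectrum begins at $M^2$. If $\varepsilon(K)\le0$, it is therefore an eigenvalue with an exponentially decaying eigenvector.

All off-diagonal couplings in (11) are negative, and they connect the four components. Taking absolute values does not raise $\tilde Q_1$, so we may choose the eigenvector non-negative. By the maximum principle, all four components are then strictly positive for $r>0$. Hence the continuous function $\varepsilon(K)$ is strictly increasing as long as it is not positive.

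We now show that it changes sign. Take $f=h=A=B=G\equiv\exp(-M\int_0^r\beta)$. Since $(r\beta G^2)'=r(\sigma-2M\beta^2)G^2$, we find

$$
\tilde Q_1=\int_0^\infty\big[(K-M^2)\beta^2-2w\big]G^2\,r\,dr .\tag{12}
$$

Thus $\varepsilon(K)<0$ for $K\le M^2$.

Suppose that $\varepsilon(K)\le0$ for all $K$. As $K\to\infty$ the normalized eigenvectors are bounded in $H^1$, and $(K-M^2)\int\beta^2f^2r\,dr$ is bounded. In (11), separate this term, the derivative and centrifugal terms, and $M^2$ times the squared norm. What remains is a potential term whose coefficients are bounded and vanish at infinity. It is weakly continuous, and its value is at most $-M^2$.

A weak limit is therefore non-zero and has $f=0$ and $\tilde Q_1\le0$. By (10) it is a pure gauge with $\chi\in H^1$ and $\mathcal G=0$. Then $(\nabla^2-M^2\beta^2)\chi=0$ forces $\chi=0$, a contradiction.

There is thus a unique finite $K_*>M^2$ with $\varepsilon(K_*)=0$, and $\tilde Q_1\ge0$ exactly when $K\ge K_*$. We call the positive zero mode $(f_*,h_*,A_*,B_*)$ the *threshold mode*. It has $\mathcal G=0$, since otherwise a gauge transformation would make $\tilde Q_1$ negative. It therefore also solves the equations that follow from (9).

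## 4. Splitting Strings

### 4.1 Dressed Translations

A relative translation of the colour components creates a colour current, to which the gluons respond. To include this response, consider

$$
\psi=F\,\partial_1u+E\,u\cos\phi,\qquad a=-\frac{F'}r\,\hat e_2+\frac{2E}r\cos\phi\;\hat\phi .\tag{13}
$$

Here $F(r)$ is smooth and even, and $E(r)=O(r^3)$ is smooth and odd. They and their derivatives grow at most polynomially. We impose one relation between them:

$$
F''-\frac{F'}r-M^2\beta^2F=2E' .\tag{14}
$$

The mode used in [6] has $F=1$ and no gauge field.

Let $\nabla^\perp=\hat\phi\,\partial_r-\hat r\,r^{-1}\partial_\phi$ and $H=\beta^2F\cos\phi/r$. The current and the magnetic field of (13) are

$$
J\equiv\mathrm{Im}(\bar u\nabla\psi+\bar\psi\nabla u)-\beta^2a=\nabla^\perp H,
$$

$$
b\equiv(\nabla\times a)_z=\Big(2E'-F''+\frac{F'}r\Big)\frac{\cos\phi}r=-M^2H .
$$

So the gluon equation $\nabla^\perp b+M^2J=0$ holds exactly. The equation for the phase of the condensate is $\nabla\cdot J=0$, and it holds too.

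Only the equation for the amplitude $f=\beta'F+\beta E$ remains. Its left-hand side, with the factor $\cos\phi$ removed, is

$$
-f''-\frac{f'}r+\frac{2(f-h)}{r^2}+(K\beta^2-w)f-\frac{2\beta(2E-F')}{r^2},\qquad h=\frac{\beta F}r .
$$

Using (2), its derivative and (14), this equals $\beta R$, where

$$
R=\nu\beta\beta'F+2wF'-E''-\Big(\frac1r+4q\Big)E'+\Big(K\beta^2-\frac3{r^2}\Big)E,\qquad\nu=K-2-M^2 .\tag{15}
$$

This has two consequences. If (13) decays exponentially, then $Q=\pi\int f\beta R\,r\,dr$. In every case, pairing (13) with the threshold mode gives the sum rule

$$
\int_0^\infty f_*\,\beta R\;r\,dr=0\qquad\text{at }K=K_* .\tag{16}
$$

Since $f_*>0$, the function $R$ cannot be everywhere positive at threshold.

We shall mostly take $E=pF$ and $F=\exp(-\int_0^rk)$. Then (14) becomes

$$
k'=k^2+\Big(\frac1r+2p\Big)k-M^2\beta^2-2p' .\tag{17}
$$

Call a function an upper barrier if, when it is inserted in (17), the right side is at least the left side. Define a lower barrier by the opposite inequality. A solution integrated inward from a large radius stays between an ordered pair of barriers. Sending that radius to infinity gives a solution between them on all of $(0,\infty)$. Our barriers are $O(r)$ at the origin, so the resulting $F$ is regular.

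### 4.2 Lower Bound

Take $p=0$. For $k=\kappa\beta$, the right side of (17) minus the left side is $(\kappa^2-M^2)\beta^2+\kappa\beta P$. Since $0<P<\beta/4c$, there is a solution with

$$
M_-\beta\le k\le M\beta,\qquad M_-=\sqrt{M^2+\frac1{64c^2}}-\frac1{8c} .\tag{18}
$$

The corresponding $F$ decays exponentially. Using $w>\beta'/c$,

$$
R=F(\nu\beta\beta'-2wk)<F\beta\beta'\Big(\nu-\frac{2M_-}c\Big).
$$

Thus $Q<0$ whenever $\nu\le2M_-/c$, and so

$$
K_*>M^2+2+\frac{2M_-}c .
$$

This is (4). It also shows that $K_*>M^2+2$, which completes the proof of (3).

For fixed fields, (9) is affine in $K$ and in $M^{-2}$, with non-negative coefficients. Hence $K_*$ is a convex, non-increasing function of $M^{-2}$. In particular it is continuous and non-decreasing in $M$.

### 4.3 Upper Bound

For $p=0$ the function $R$ is negative at large $r$, so an upper bound requires $p\ne0$. Put $S=q+p$. Substituting $E=pF$ in (15) and eliminating $F''$ with (14) gives

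$$
\frac RF=\nu\beta^2S-2kU+2\beta^2p-p''-\Big(\frac1r+4q+2p\Big)p'-\frac{3p}{r^2},
$$

where $U=w-p'-p(1/r+2q+p)$. We now use $q'=r^{-2}-w-q/r-q^2$ and the derivative of $U$ to rewrite this as

$$
\frac RF=(K-M^2)\beta^2S-2wS+U'+2(q-k)U-2p\Big(\frac1{r^2}-qS\Big).\tag{19}
$$

We choose $p$ so that $U=\beta S/c$, that is,

$$
p'+p\Big(\frac1r+2q+\frac\beta c+p\Big)=\delta .\tag{20}
$$

There is an odd analytic solution $p=O(r^3)$ near the origin. It is given by $S=v'/v$, where $v\sim r$ solves $v''+(1/r+\beta/c)v'=v/r^2$. Since $\delta>0$, we have $p>0$.

Next we bound $p$ from above. Insert $\bar p=\zeta P/3$ in the left side of (20). We have $\zeta'>0$, $P'+P(1/r+2q)=w-P^2$ and $\zeta w=\zeta\delta+(1-\zeta)\beta P/c$. The result therefore exceeds $\delta$ by at least

$$
\frac13\Big[\frac{\beta P}c-(3-\zeta)\delta-\zeta P^2\Big]>\frac{\zeta P}3\Big(\frac\beta{3c}-P\Big)>0,
$$

where we used (8). By comparison, $p$ exists for all $r$ and

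$$
0<p<\frac{\zeta P}3,\qquad p'<\delta<\frac{\beta P}{3c} .\tag{21}
$$

Let $M\ge2/(3c)$. By (21), $M\beta$ is an upper barrier for (17), since $M\beta(P+2p)-2p'>0$. The function $-2p$ is a lower barrier, since the corresponding difference is $-2p/r-M^2\beta^2$. We obtain a solution with $-2p\le k\le M\beta$. As $p<1/(3r)$, the function $F$ grows at most polynomially.

Insert $U=\beta S/c$ and $S'=r^{-2}-U-S/r-S^2$ in (19). This gives

$$
\frac RF=\beta^2S\Big(K-M^2-\frac1{c^2}-\frac{2k}{c\beta}\Big)+W,\tag{22}
$$

$$
W=\frac\beta c\Big(\frac{P-p}r-pS\Big)-2\delta S-2p\Big(\frac1{r^2}-qS\Big).
$$

The remainder $W$ does not depend on $K$ or $M$, and it is positive. To see this, use $1/r=q+P$ and $r^{-2}-qS\le P(P+2q)$, together with the bounds on $\delta$ and $P$ in (8):

$$
\frac{cW}\beta\ge q\Big(\frac P3-3p\Big)+P^2-\frac{13}6pP-p^2 .
$$

By (21), $3pq\le(1-\zeta)P^2$. Therefore

$$
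\frac{cW}\beta\ge\frac{qP}3+\zeta P^2\Big(1-\frac{13}{18}-\frac19\Big)>0 .
$$

Since $k\le M\beta$, equation (22) shows that $R>0$ everywhere if $K\ge(M+1/c)^2$. The sum rule (16) then requires

$$
K_*<\Big(M+\frac1c\Big)^2\qquad\text{for }M\ge\frac2{3c}.
$$

Monotonicity in $M$ extends this to the full statement (5).

### 4.4 Light Gluons

We now let $M\to0$. By (4) and (5), $K_*$ exceeds 2 and stays bounded. The letter $C$ denotes constants that do not depend on $M$. We first obtain two estimates on the threshold mode.

*The tail.* Fix a smooth non-increasing $F$ that equals 1 for $r\le1$ and 0 for $r\ge2$. Define $E$ by (14) with $E(0)=0$. For $r\ge2$ the function $E$ is a constant, and it is at least $\frac14-M^2$. By (15) there is a fixed $r_0$ such that, for small $M$, we have $R\ge\frac15$ for $r\ge r_0$ and $|R|\le C\beta$ for $r\le r_0$. The sum rule gives

$$
\int_{r_0}^\infty f_*\,r\,dr\le C\int_0^{r_0}f_*\beta^2\,r\,dr .\tag{23}
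$$

*The core.* Write $f_*=\beta'e^s$ and $h_*=(\beta/r)e^t$, normalized by $s(1)=0$. Let $\eta(r)$ be a cutoff function. Multiply the $f$ and $h$ equations of (11) by $\eta^2\beta'^2/f_*$ and $\eta^2\beta^2/(r^2h_*)$ respectively, add them, and integrate. The sources $A_*$ and $B_*$ are positive, and $e^{s-t}+e^{t-s}\ge2$. Dropping these terms and a square containing $t'$, we obtain

$$
\int\beta'^2(\eta s'-\eta')^2r\,dr\le\int\Big\{\eta'^2\Big(\beta'^2+\frac{\beta^2}{r^2}\Big)+\eta^2\beta^2\Big[(K_*-2)\beta'^2+\frac{M^2\beta^2}{r^2}\Big]\Big\}r\,dr .
$$

Take $\eta=1$ up to a radius $\rho\ge2$, falling linearly to zero at $2\rho$. Then

$$
\int_0^\rho\beta'^2s'^2\,r\,dr\le C\big(\rho^{-2}+K_*-2+M^2\ln\rho\big).\tag{24}
$$

By the Cauchy–Schwarz inequality, $|s(r)|\le C|\ln r|^{1/2}$ on $(0,r_0]$. With (23), this bounds $\int_0^\infty f_*r\,dr$ uniformly in $M$. It also bounds $f_*$ from below on $[\frac12,1]$.

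Now apply the sum rule to the solution of Section 4.2:

$$
K_*-2-M^2=\frac{2\int f_*\,\beta w\,\alpha\,r^2dr}{\int f_*\,\beta^2\beta'F\,r\,dr},\qquad\alpha(r)=-\frac{F'}r=M^2\int_r^\infty\beta^2F\,\frac{dr'}{r'} .\tag{25}
$$

By (18), $e^{-Mr}\le F\le1$ and $\alpha(1/M)\le M^2$. Hence $F\to1$, and $\alpha/(M^2\ln M^{-1})$ is bounded and tends pointwise to 1. Equation (25) first shows that $K_*\to2$. Then (24), with $\rho$ arbitrarily large, shows that $f_*\to\beta'$ locally uniformly in $r>0$.

The weights $r\beta w$ and $\beta^2\beta'$ are bounded and vanish at infinity. Our two estimates therefore allow us to pass to the limit in (25):

$$
\frac{K_*-2}{M^2\ln M^{-1}}\longrightarrow\frac2I\int_0^\infty w\beta\beta'\,r^2dr=\frac1I\int_0^\infty w^2\,r\,dr=\frac1I .
$$

The last step is the known quantization identity [14], which follows from $(\frac12r^2w^2+\beta^2-r^2\beta'^2)'=rw^2$. This proves (6).

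As a function of $M^{-2}$, the threshold $K_*$ is convex, non-increasing, larger than 2, and tends to 2. It cannot be constant on an interval, so $m_*$ is strictly increasing in $m_g$. This completes the proof of the Result.

## 5. Electromagnetic Properties

The photon $A^{\rm em}$ acts on the flavour index through $\mathcal Q=\mathrm{diag}(\frac23,-\frac13,-\frac13)$. Both strings remain solutions when it is included, because $\mathrm{Tr}\,\mathcal Q=0$. The anomalous coupling used in [1] is proportional to $\mathbf E\cdot\mathbf B$ and does not change the static energy.

The background is proportional to the unit matrix, so at second order the condensates see only $\mathcal A_i-A_i^{\rm em}\mathcal Q$. Seven octet channels are unchanged. In the channel along $\mathcal Q$, the massless mixture of photon and gluon decouples. The massive mixture enters (9) with mass $m_g/\cos\theta$. With the standard normalization of the couplings $g$ and $e$, the mixing angle is given by $\cos\theta=g/\sqrt{g^2+4e^2/3}$ [1, 15].

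The criterion with electromagnetism is therefore (3), with $m_*(m_g)$ replaced by $m_*(m_g/\cos\theta)$. Since $m_*$ is strictly increasing, there is a non-empty window

$$
m_*(m_g)\le m_8<m_*(m_g/\cos\theta),
$$

where $m_8$ is $m_{8+}$ for the baryonic string and $m_{8-}$ for the axial string. If the other conditions in (3) hold, a string in this window is destabilized by electromagnetism alone, and only in the direction $\mathcal Q$.

The centrifugal terms cancel in the equation for $f_*+h_*$, so the maximum principle gives $\psi(0)\ne0$. The threshold mode thus moves the zeros of the three diagonal components in the ratio $2:-1:-1$. One elementary string separates from the other two.

## 6. Conclusion

We have found exactly when the global strings of the CFL phase are classically stable in the theory (1). Stability is possible for any ratio $m_g/m_1$. It requires an octet mode heavier than $\sqrt{m_1^2+m_g^2}$, which is stronger than any ordering of the three masses.

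**Comparison with numerical work.** In the notation of [6], $K=2\lambda_2/\lambda$ and $M^2=g^2/\lambda$, where $\lambda=3\lambda_1+\lambda_2$. For $g^2\ge1.31\,\lambda$, equation (7) places the boundary of metastability at

$$
-\lambda_1=\frac{g^2}6+\frac{g\sqrt\lambda}{3c}+\vartheta\lambda,\qquad|\vartheta|<0.16 .
$$

At $\lambda=0.1$, the smallest value scanned in [6], the term linear in $g$ is $0.18\,g$. This is comparable to the empirical fit $-\lambda_1\simeq0.16\,g$ of [7], but that fit cannot hold in general. The reported disappearance of metastability near $g\simeq0.6$ reflects the finite range of couplings scanned.

**Weak coupling.** Perturbation theory gives $m_{8+}=m_1/2$ and $m_g\gg m_1$ [2, 5]. Both strings are then unstable, in agreement with [6] for the baryonic one. The axial string is unstable in its core even without the domain walls considered in [9]. To carry the currents described in [1] as a single stable object, it must satisfy (3).

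**Decay rate.** With the relativistic time dependence used in [6], the fastest mode in the gauged channel grows as $e^{\Gamma t}$, where $-\Gamma^2$ is the bottom of the spectrum of $\tilde Q$. This is because $\tilde Q$ is the orthogonal sum of $Q$ on the subspace $\mathcal G=0$ and a positive form on pure gauges.

For averages with weight $G^2r\,dr$ we have $2M\langle\beta^2\rangle=\langle\sigma\rangle>2c\langle w\rangle$, so $\langle\beta^2\rangle>c/(M+c)$. Also $w\le1$ and $\beta'\le\beta/r\le c$. For $M^2\ge K+2$, equations (12) and (11) then give

$$
\frac12+\frac{c\,(M^2-K-2)}{4(M+c)}\le\Gamma^2\le1+2cM .
$$

For heavy gluons the rate is thus of order $\sqrt{m_1m_g}$. Perturbations of the condensate alone cannot grow faster than $m_1/\sqrt2$.

These statements concern linear stability in the Ginzburg–Landau theory, which is controlled near the critical temperature. We have bracketed $m_*$ but have not found it in closed form. The $U(1)_S$ strings and the two-flavour strings of [1] are not covered, nor are the effects of quark masses and instantons. The lifetime of a metastable string also remains to be calculated.
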